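\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\JB}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
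\numberwithin{equation}{section}
\title[The worldline instanton formula]{The worldline instanton formula
for pair creation in static electric fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the three-dimensional Dirac equation in the semi-classical limit
with a smooth supercritical electrostatic potential that is switched on for
a time $T$. If the positrons are not trapped, the expected number of
electron-positron pairs is shown to grow linearly in $T$ on an exponentially
long time scale. Up to powers of $h$ the rate is $e^{-2S_0/h}$, where $S_0$ is
the least Agmon width of the Klein barrier. When the minimizing geodesics are
non-degenerate we prove the worldline instanton formula for the rate,
including its prefactor. No symmetry or analyticity is needed, and nothing
is assumed about the classical motion inside the well.
\end{abstract}

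\maketitle

\section{Introduction and main results}

\noindent
An electron in an electrostatic potential $V$ is described by the operator
\[
D:=D_0+V,\qquad D_0:=\alpha\cdot(-ih\nabla)+\beta,
\]
in $L^2(\RR^3,\CC^4)$. Here $\alpha_1,\alpha_2,\alpha_3,\beta$ are
anticommuting hermitian matrices with square one, and energies are measured
in units of the rest energy. The small parameter $h>0$ is the ratio of the
reduced Compton wave length to the length on which $V$ varies. We consider
potentials of Coulomb type that are deeper than the spectral gap of $D_0$.

\begin{hypothesis}\label{hyp-V}
$V\in C^\infty(\RR^3,\RR)$ satisfies $\min V<-2$ and, with positive constants,
\[
V(x)\le-C^{-1}\JB{x}^{-1},\qquad
|\partial^\mu V(x)|\le C_\mu\JB{x}^{-1-|\mu|},\qquad\mu\in\mathbb N_0^3.
\]
\end{hypothesis}

\noindent
Fix $\chi\in C^\infty(\RR,[0,1])$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$
on $[0,\infty)$. For $T\ge0$, let $\mathcal U_T$ be the propagator, from time
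$-1$ to time $T+1$, of
\begin{equation}\label{eq-t}
ih\partial_t\psi=\big(D_0+\chi(t)\chi(T-t)V\big)\psi .
\end{equation}
Let $P$ be the negative spectral projection of $D_0$, $P^\perp=1-P$, and let
$\|\cdot\|_2$ be the Hilbert--Schmidt norm. The expected number of pairs which
the field creates from the vacuum is \cite[Chapter~10]{Th}
\[
N_h(T):=\|P^\perp\,\mathcal U_T\,P\|_2^2 .
\]
We want to find the rate at which this number grows with $T$.

At the energy $E$, electrons and positrons are classically confined to
\[
\Omega_-(E):=\{V\le E-1\}\qquad\text{and}\qquad\Omega_+(E):=\{V\ge E+1\},
\]
respectively. These sets are separated by the Klein barrier $\{q_E>0\}$, where
\[
q_E:=1-(V-E)^2 .
\]
Let $S(E)$ be their distance in the Agmon metric $\max(q_E,0)\,dx^2$, with
$S(E)=\infty$ if one of them is empty, and put
\[
\cK:=[\min V+1,-1],\qquad S_0:=\min_{\cK}S .
\]
The minimum exists by Lemma~\ref{le-weight}, and
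$S_0\ge\pi/(2\max|\nabla V|)>0$. Our second hypothesis says that the positrons
escape.

\begin{hypothesis}\label{hyp-nt}
If $S(E)\le2S_0$, then every trajectory of energy $E$ of the Hamilton function
$\ell(x,\xi):=V(x)-\JB\xi$ tends to infinity as $t\to\pm\infty$.
\end{hypothesis}

\noindent
Since $\{\ell,-x\cdot\xi\}=|\xi|^2/\JB\xi+x\cdot\nabla V$, this holds, for
instance, if $x\cdot\nabla V>0$ for $x\ne0$.

\begin{theorem}\label{thm-1}
Assume Hypotheses~\ref{hyp-V} and~\ref{hyp-nt}. For small $h$ there is a number
$\Gamma(h)>0$, independent of $\chi$, such that
\begin{equation}\label{lin}
N_h(T)=\Gamma(h)\,T+\cO\big(\Gamma(h)^2T^2\big)+\cO(h^\infty),
\end{equation}
uniformly for $0\le T\le1/\Gamma(h)$. For some $C>0$,
\begin{equation}\label{bounds}
C^{-1}h^{-1/2}e^{-2S_0/h}\le\Gamma(h)\le Ch^{-2}e^{-2S_0/h}.
\end{equation}
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop-gold} and~\ref{prop-rate}; the details are at
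the end of Section~\ref{sec-rate}.
\end{proof}

\noindent
By \eqref{lin}, $N_h(T)/T$ is asymptotic to $\Gamma(h)$ whenever
$h^k\le\Gamma(h)T\to0$ for some $k$. In particular, $\Gamma(h)$ is determined up
to a factor $1+\cO(h^\infty)$.

To describe the prefactor, recall that the geodesics of the Agmon metric are
the zero energy trajectories of the Hamilton function $|p|^2-q_E(x)$, that is,
the solutions of
\begin{equation}\label{newton}
\ddot\gamma=2\nabla q_E(\gamma),\qquad|\dot\gamma|^2=4q_E(\gamma).
\end{equation}
An \emph{instanton} is an energy $E=E_\gamma$ together with a solution
$\gamma:[0,t_*]\to\RR^3$ of \eqref{newton} that runs from $\Omega_-(E)$ to
$\Omega_+(E)$ and has Agmon length $S_0$. Instantons always exist
(Lemma~\ref{le-inst}). The velocity vanishes at both ends, so $\gamma$ extends
to an orbit of period $2t_*$. Let $\cP_\gamma$ be its linearized Poincar\'e
map, a $4\times4$ matrix. If $\det(1-\cP_\gamma)\ne0$, this orbit persists
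when the parameter $E$ is varied, and we write $2S_\gamma(E)$ for its action
$\oint p\,dx$. We call $\gamma$ \emph{non-degenerate} if in addition
$S_\gamma''(E_\gamma)\ne0$.

\begin{theorem}\label{thm-2}
Assume Hypotheses~\ref{hyp-V} and~\ref{hyp-nt}, and that all instantons are
non-degenerate. Then their number is finite and, as $h\to0$,
\begin{equation}\label{main}
\Gamma(h)=(1+o(1))\sum_\gamma
\frac{e^{-2S_0/h}}{\sqrt{\pi h\,S_\gamma''(E_\gamma)\,|\det(1-\cP_\gamma)|}}\,.
\end{equation}
\end{theorem}

\begin{proof}
Sum Proposition~\ref{prop-rate}(iii) over the terms of \eqref{def-Gamma}.
\end{proof}

\begin{remark}
(i) With $x_4(t):=2\int_0^t(V(\gamma)-E)$, the curve $(\gamma,x_4)$ solves the
Euclidean Lorentz force equation, and it is closed by Lemma~\ref{le-inst}. It
is thus a worldline instanton in the sense of \cite{AAM,DuS}, with action
$2S_0$. The probability that the vacuum persists is $\det(1-B^*B)$ with
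$B=P^\perp\mathcal U_TP$, and minus its logarithm is $N_h+\cO(N_h^2)$ for small
$N_h$. So \eqref{main} also gives twice the imaginary part of the one-loop
effective action per unit time. Its prefactor has the Gutzwiller form proposed
in \cite{DD}, with the zero mode due to time translations taken out.

\smallskip\noindent(ii) The spin precesses along a curved instanton, but
\eqref{main} shows no trace of this. Schubert \cite[Section~4]{Schu} asked
whether the spin factor of a worldline instanton keeps its constant field
value in general electric fields. Appendix~\ref{app} shows that it does for
the instantons considered here.

\smallskip\noindent(iii) Magnetic fields, and fields that change during the
tunneling process, are not covered by our results.\hfill$\Diamond$
\end{remark}

\begin{example}
Let $V=-Z(1+r^2)^{-1/2}$, where $Z>2$, $r^2=\sum a_i^2x_i^2$, and
$a_1>a_2\ge a_3>0$. Both hypotheses hold. We have $|dx|\ge|dr|/a_1$, with
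equality only along the $x_1$-axis. Hence
\[
S(E)=\frac1{a_1}\int_{-1}^1\sqrt{1-w^2}\,\rho(E+w)\,dw,\qquad
\rho(v):=\frac{Z^2}{v^2\sqrt{Z^2-v^2}}\,.
\]
Since $(\log\rho)''>0$ we get $S''>0$, and there are exactly two instantons,
one on each half-axis. For a curve $x_\perp=x_\perp(x_1)$ near one of them,
the quadratic part of the length is
\[
\frac12\int\sqrt{q_E}\,\Big(\big|x_\perp'-bx_\perp/x_1\big|^2
+x_\perp\cdot(b-b^2)x_\perp/x_1^2\Big)dx_1,
\]
where $b=a_1^{-2}\operatorname{diag}(a_2^2,a_3^2)$. This form is positive
definite, so both instantons are non-degenerate by
Lemma~\ref{le-poinc}.\hfill$\Diamond$
\end{example}

\noindent
Pair creation by a constant field goes back to Sauter \cite{Sa} and Schwinger
\cite{Schw}, and Nikishov \cite{Ni} treated a one-dimensional step. In our
scaling the field changes by order one across the barrier, and the constant
field formula gives in general the wrong exponent. The worldline instanton
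method of Affleck, Alvarez, and Manton \cite{AAM} was extended to this regime
in \cite{DuS,DWGS}, and to fields depending on several variables in
\cite{DW,DD}. It rests on a formal saddle point evaluation of a path integral.
To our knowledge neither the exponent nor the prefactor has been proved for
static fields in which the variables do not separate.

The closest rigorous result we know is due to Khochman \cite{Kh}, who expands
the scattering matrix of a one-dimensional Klein barrier by the complex WKB
method. Widths of Dirac resonances in the non-relativistic limit are estimated
in \cite{ABN}. That a level diving into the continuum creates a pair in the
adiabatic limit, at fixed $h$, is the subject of \cite{Ne1,PD}. For
Schr\"odinger operators, asymptotics of resonance widths are known at the
bottom of a well \cite{HS,FLM}. For a highly excited resonance the exponent is
found in \cite{DM} under an assumption on the resonant state. Our problem
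involves of the order of $h^{-3}$ excited levels, but only through a sum. That
such sums are governed by one periodic orbit in imaginary time was argued by
Miller \cite{Mi} and by Creagh and Whelan \cite{CW}.

The article is organized as follows. Section~\ref{sec-agmon} contains the
geometry of the barrier and exponentially weighted estimates for two
comparison operators, one for the well and one for the exterior. In
Section~\ref{sec-static} we remove the switching. In Section~\ref{sec-gold} we
prove a golden rule which is valid up to the time $e^{2S_0/h}$ and needs no
information on level spacings. It expresses $\Gamma(h)$ through the spectral
densities of the two comparison operators inside the barrier. These are
exponentially small, and they are computed in Section~\ref{sec-dens}. The main
point is a mean value formula: after multiplication by the Agmon weight, the
value of a solution in the barrier is its scalar product with a wave packet
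of width $\sqrt h$ at the turning surface. On such wave packets the Dirac
operator acts, to leading order, as a multiplication operator. In
Section~\ref{sec-rate} we evaluate the resulting Laplace integral.


\section{The Agmon metric of the Klein barrier}\label{sec-agmon}

\noindent
Hypotheses~\ref{hyp-V} and~\ref{hyp-nt} are assumed from now on. We write
$d_\pm(E,x)$ for the Agmon distance from $x$ to $\Omega_\pm(E)$, and
$Y_\pm(E):=\{V=E\pm1\}$ for the turning surfaces.

\subsection{Weight functions, rays, and instantons}

\begin{lemma}\label{le-weight}
Let $E_0\in\cK$ and $0<s<S(E_0)$. There is a Lipschitz function
$\vp:\RR^3\to[0,s]$ such that, for all small $c_0>0$ and $|E-E_0|\le c_0$,
\begin{gather*}
\vp=0\ \text{ on }\{V\le E_0-1+c_0\},\qquad
\vp=s\ \text{ on }\{V\ge E_0+1-c_0\},\\
|\nabla\vp|^2\le\max(q_E-c_0,0).
\end{gather*}
The functions $S$ and $\min(d_\pm,S)$ are lower semi-continuous for $E<-1$, and
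$S(E)\to\infty$ as $E\to-1$.
\end{lemma}

\begin{proof}
Take $\vp=\min\big(s,((1-\ve)d_-(E_0,\cdot)-\ve)_+\big)$ with
$(1-\ve)S(E_0)-\ve>s$. Then $|\nabla\vp|^2\le(1-\ve)^2q_{E_0}$ on
$\supp\nabla\vp$, which is a compact subset of $\{q_{E_0}>0\}$. For $E_0=-1$
compactness holds because $q_{-1}\ge1/(C|x|)$ for large $x$, so that
$d_-\to\infty$ at infinity. This gives the stated properties. They imply
$S(E)\ge s$ and $d_-(E,\cdot)\ge\vp$ for $|E-E_0|\le c_0$. The function $d_+$
is treated in the same way.
\end{proof}

\noindent
A \emph{ray} is a solution $X(t,y)$ of \eqref{newton} that starts at rest at a
point $y\in Y_\pm(E)$ with $\nabla V(y)\ne0$. It is even in $t$, hence a smooth
function of $t^2$, $y$, and $E$, and $X=y+t^2\nabla q_E(y)+\cO(t^4)$. Thus
$(t^2,y)$ are smooth local coordinates on the barrier side of $Y_\pm(E)$.
Wherever $(t,y)$ are coordinates, the first variation formula shows that the
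length $\tilde d$ of the ray satisfies $2\nabla\tilde d=\dot X$. Along any
solution of \eqref{newton},
\begin{equation}\label{convex}
\tfrac{d^2}{dt^2}\,q_E(\gamma)=2|\nabla q_E(\gamma)|^2+\cO(q_E(\gamma)).
\end{equation}
So a solution starting close to $y$ either reaches $Y_\pm(E)$ near $y$ after a
short time, and is then a reversed ray, or it first acquires an Agmon length
that is bounded from below. It follows that $d_\pm=\tilde d$ near $y$.

\begin{lemma}\label{le-inst}
If $S(E)=S_0$, every minimizing geodesic between $\Omega_-(E)$ and
$\Omega_+(E)$ is an instanton. Moreover, $\nabla V\ne0$ at both of its ends,
and $\int_0^{t_*}(V(\gamma)-E)\,dt=0$.
\end{lemma}

\begin{proof}
Minimizing geodesics exist because $E<-1$, so that the barrier is bounded.
Hypothesis~\ref{hyp-nt} excludes critical points of $V$ on $Y_+(E)$. By
\eqref{convex} the geodesic is a ray $\gamma:[0,t_*)\to\RR^3$ from $Y_+(E)$,
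with $t_*\le\infty$ and $V(\gamma(t))\to E-1$ as $t\to t_*$. For small $\ve>0$,
stop $\gamma$ at the first time $t_\ve$ when it meets $\Omega_-(E+\ve)$, and join
$\gamma(0)$ to $\Omega_+(E+\ve)$ by a segment of length $\cO(\ve)$. We have
$\sqrt q\,|\dot\gamma|\le|\dot\gamma|^2/4+q$, with equality for $q=q_E$, and
$q_{E+\ve}\le q_E+2\ve(V-E)$. Therefore
\[
S_0\le S(E+\ve)\le S_0+2\ve\int_0^{t_\ve}(V(\gamma)-E)\,dt+\cO(\ve^{3/2}).
\]
If $t_*=\infty$, the integral tends to $-\infty$, which is impossible. So
$\gamma$ comes to rest at a finite time. As it is not constant,
$\nabla V\ne0$ there. The same comparison now works for both signs of $\ve$
and gives the last assertion.
\end{proof}

\begin{lemma}\label{le-smooth}
Suppose that a ray $\gamma$ from $Y_\pm(E)$ has length
$d_\pm(E,\gamma(t_1))<S(E)$ on $[0,t_1]$. Then each point $z=(E',x)$ near a
compact subset of $\{E\}\times\gamma((0,t_1))$ is joined to $\Omega_\pm(E')$ by
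a unique minimizing geodesic, which is a ray close to $\gamma$. Its starting
point $y(z)$, its travel time $t(z)$, and $d_\pm(z)$ are smooth in $z$.
\end{lemma}

\begin{proof}
Near $\gamma(0)$ the level surfaces of $d_\pm$ are smooth, and $\gamma$
minimizes the distance from them up to the time $t_1$. Hence it has no focal
points before $t_1$, and it is the only minimizing geodesic to its earlier
points. So $(t,y)$ are coordinates near the given segment, also for nearby
energies, and $d_\pm\le\tilde d$. Let $z_k$ tend to a point of the segment. By
lower semi-continuity, minimizing geodesics from $z_k$ accumulate only at
minimizing geodesics, that is, at $\gamma$. By the alternative stated after
\eqref{convex} they are rays for large $k$. Thus $d_\pm=\tilde d$.
\end{proof}

\subsection{Jacobi fields and spin along a ray}

In the situation of Lemma~\ref{le-smooth} we drop the index $\pm$ and define
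$j>0$ by $dx=j\,dt\,dy$, where $dy$ is the surface measure on $Y$. Liouville's
formula gives
\begin{equation}\label{liou}
\partial_t\log j=2\Delta d .
\end{equation}
Let $y':\RR^3\to T_yY$ be the derivative of $y(E,\cdot)$. It is onto, with
kernel $\RR\nabla d$, and it stays bounded as $t\to0$. Integrating along the
ray, we define a positive definite operator on $T_yY$ by
\[
\sC(z):=2\int_0^{t(z)}y'\,y'^{\top}dt .
\]
Consider a solution of the linearized equations $\delta\dot x=2\delta p$,
$\delta\dot p=q_E''\delta x$ that is tangent to the energy shell. Then
$\delta p-d''\delta x$ is orthogonal to $\nabla d$, so it equals
$y'^\top\kappa$ for some $\kappa\in T_yY$. The symplectic product with the
variation of the ray in a direction $v\in T_yY$ is $\kappa\cdot v$. Hence
$\kappa$ is constant and is the tangential part of $\delta p(0)$.
Differentiating $y'\nabla d=0$ gives $\frac d{dt}y'=-2y'd''$, whence
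$\frac d{dt}(y'\delta x)=2y'y'^\top\kappa$. In summary,
\begin{equation}\label{jacobi}
\delta p-d''\delta x=y'^\top\kappa,\qquad y'\delta x=\delta x(0)+\sC\kappa .
\end{equation}

To a path $\gamma$ we attach the unitary matrices $R(t)$ defined by
\begin{equation}\label{spin}
\dot R=R\;i\alpha\cdot\nabla V(\gamma),\qquad R(0)=1,
\end{equation}
and we write $R[\gamma]$ for the value at the final time. This transport along
Agmon geodesics also occurs in the Green kernel asymptotics of Matte and
Warmt \cite{MW}, in the region $-1<V-E<0$. If $\gamma$ solves \eqref{newton}
and $\Xi:=(V(\gamma)-E)\beta-\frac i2\beta\,\alpha\cdot\dot\gamma$, the
anticommutation relations give $\dot\Xi=-[i\alpha\cdot\nabla V,\Xi]$. Therefore
\begin{equation}\label{cons}
R(t)\,\Xi(t)\,R(t)^*=\Xi(0).
\end{equation}

\subsection{Comparison operators}\label{ssec-win}

To each $E_0\in\cK$ we attach a number $s<S(E_0)$, the weight $\vp$ of
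Lemma~\ref{le-weight}, and a \emph{window} $I=(E_0-c,E_0+c)$ with $3c<c_0$.
There are three types.
\begin{enumerate}
\item[(a)] If $S(E_0)>2S_0$, we take $s>2S_0$.
\item[(b)] If $S_0<S(E_0)\le2S_0$, we take $s>S_0$.
\item[(c)] If $S(E_0)=S_0$, we first fix $\Sigma:=\{V=E_0+1-\sigma\}$. Here
$\sigma>0$ is so small that $\Sigma$ lies well inside a collar of $Y_+(E_0)$ in
which the rays are minimizing, that they cross $\Sigma$ transversally, and
that $d_+<S_0/2$ on $\Sigma$. Then we choose $s\in(\frac9{10}S_0,S_0)$,
$c_0<\sigma$, and $c$ such that these properties persist for $E\in\bar I$ and
\begin{equation}\label{choice}
s+d_+>S_0\qquad\text{on }\bar I\times\Sigma .
\end{equation}
\end{enumerate}
Non-trapping is an open condition. In the cases (b) and (c) we may thus assume
that $[E_0-2c,E_0+2c]$ consists of non-trapping energies below $-1$.

Let $V_-$ and $V_+$ be smooth non-decreasing functions of $V$ with
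\begin{align*}
V_-&=V\ \text{ on }\{V\le E_0+1-3c\},& V_-&\le E_0+1-2c,\\
V_+&=V\ \text{ on }\{V\ge E_0-1+3c\},& V_+&\ge E_0-1+2c.
\end{align*}
Set $D_\pm:=D_0+V_\pm$, $W_\pm:=V-V_\pm$, and
\[
D_b:=D-W_--W_+=D_--W_+=D_+-W_- .
\]
At energies in $I$, the operator $D_-$ has no positron region, $D_+$ has no
electron region, and $D_b$ has neither. The support of $W_+$ is compact, and
\[
\vp=0\ \text{ on }\supp W_+,\qquad\vp=s\ \text{ on }\supp W_- .
\]

Agmon estimates for Dirac operators (see \cite{Wa}) follow from the identity
\begin{equation}\label{square}
(D_0\mp w)(D_0\pm w)=-h^2\Delta+1-w^2\mp ih\,\alpha\cdot\nabla w=:L,
\end{equation}
valid for real functions $w$. The last term is skew-adjoint, so for real
Lipschitz functions $\psi$,
\begin{equation}\label{agmon}
\operatorname{Re}\JB{u,e^{\psi/h}Le^{-\psi/h}u}
=\|h\nabla u\|^2+\int(1-w^2-|\nabla\psi|^2)|u|^2 .
\end{equation}
Take $w=V-W_--W_+-E$ and $\psi=\pm\vp+mh\log\JB x$. For small $h$ the function
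$1-w^2-|\nabla\psi|^2$ is bounded from below by a positive constant. Hence
$G_E:=(D_b-E)^{-1}$ exists, and
\begin{equation}\label{G}
\big\|\JB x^me^{\pm\vp/h}G_E\,e^{\mp\vp/h}\JB x^{-m}\big\|\le C_m,
\qquad E\in\bar I,\ m\in\RR .
\end{equation}

The spectrum of $D_-$ in $I$ consists of $\cO(h^{-3})$ eigenvalues $E_n$,
because the corresponding region of phase space is bounded. Let $u_n$ be
orthonormal eigenfunctions. From $u_n=-G_{E_n}W_+u_n$ we get
\begin{equation}\label{quasi}
\|e^{\vp/h}u_n\|\le C,\qquad\|(D-E_n)u_n\|=\|W_-u_n\|\le Ce^{-s/h}.
\end{equation}

\begin{lemma}\label{le-agmon}
In a window of type (c), let $E_h\to E$ in $\bar I$ and $x_h\to x$ as $h\to0$.
If $(D_\pm-E_h)u_h=0$ and $\|\JB x^{-3}u_h\|\le1$, then
\[
\limsup h\log|u_h(x_h)|\le-\min(s,d_\pm(E,x)).
\]
\end{lemma}

\begin{proof}
Let $\psi_0=((1-\ve)\min(s,d_\pm(E,\cdot))-\ve)_+$ and $w=V_\pm-E_h$. Since
$d_-\ge\vp$ and $d_+\ge s-\vp$, the support of $\nabla\psi_0$ is a compact
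subset of $\{q_E>0,\ V_\pm=V\}$. Thus $1-w^2-|\nabla\psi_0|^2$ has a positive
lower bound on $\{\psi_0>0\}$ for small $h$. Now \eqref{agmon} with
$\psi=\psi_0-3h\log\JB x$ gives $\|e^{\psi/h}u_h\|\le C_\ve$. Interior elliptic
estimates turn this into a pointwise bound at the cost of a power of $h$.
\end{proof}


\section{Reduction to the static Dirac operator}\label{sec-static}

\noindent
Let $\Psi^{m,l}$ be the class of semi-classical Weyl quantizations of matrix
symbols with
$|\partial_x^\mu\partial_\xi^{\mu'}a|\le C_{\mu\mu'}\JB\xi^{m-|\mu'|}\JB x^{l-|\mu|}$,
uniformly in $h$. Operators in $\Psi^{-2,-2}$ have Hilbert--Schmidt norm
$\cO(h^{-3/2})$. We fix an arbitrarily large integer $k$ and write $A\equiv B$
if $\|A-B\|_2=\cO(h^k)$. The following lemma is a variant of the usual
superadiabatic construction; compare \cite{Ne2,Te}.

\begin{lemma}\label{le-Pi}
There is an orthogonal projection $\Pi\in P+h\Psi^{-2,-2}$ such that
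$[D,\Pi]\equiv0$ and, with $U_t:=e^{-itD/h}$ and uniformly in $T\ge0$,
\begin{equation}\label{NPi}
N_h(T)^{1/2}=\|\Pi\,U_{-T}\,\Pi^\perp\|_2+\cO(h^k).
\end{equation}
\end{lemma}

\begin{proof}
Let $H(t)$ be the Hamiltonian in \eqref{eq-t}. Its odd part
$PHP^\perp+P^\perp HP$ lies in $h\Psi^{-1,-2}$. Suppose that a time-dependent
unitary transformation has turned $H$ into $H_l\in H+h\Psi^{-1,-2}$, with odd
part $O\in h^l\Psi^{-l,-2}$. Here and below the same bounds hold for time
derivatives. The operator $X:=\frac i4[O,D_0^{-1}]\in h^l\Psi^{-l-1,-2}$ is
self-adjoint, and
\[
i[X,D_0]=-\tfrac14\big(2O+|D_0|^{-1}O|D_0|+|D_0|O|D_0|^{-1}\big)
\in-O+h^{l+1}\Psi^{-l-1,-2}.
\]
Therefore
\[
H_{l+1}:=e^{iX}H_le^{-iX}+ih(\partial_te^{iX})e^{-iX}
\in H_l-O+h^{l+1}\Psi^{-l-1,-2}.
\]
After $k+2$ steps we have unitary operators $Z(t)\in1+h\Psi^{-2,-2}$ such that
$\Pi(t):=Z(t)^*PZ(t)$ satisfies
$\|ih\partial_t\Pi(t)-[H(t),\Pi(t)]\|_2=\cO(h^{k+1})$. By construction $Z(t)$
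depends only on the derivatives of $\chi(t)\chi(T-t)$ at $t$. Thus
$\Pi(-1)=\Pi(T+1)=P$, and on $[0,T]$ the projection $\Pi(t)=:\Pi$ depends
neither on $t$ nor on $T$. Duhamel's formula on $[-1,0]$ and on $[T,T+1]$ gives
$N_h(T)^{1/2}=\|\Pi^\perp U_T\Pi\|_2+\cO(h^k)$. Take the adjoint.
\end{proof}

\begin{lemma}\label{le-loc}
Let $f$ be smooth and real, and constant near $+\infty$ and near $-\infty$.
\begin{enumerate}
\item[(i)] $[f(D),\Pi]\equiv0$.
\item[(ii)] $\Pi f(D)\equiv0$ if $\supp f\subset(-1,\infty)$, and
$\Pi^\perp f(D)\equiv0$ if $\supp f\subset(-\infty,\min V+1)$.
\item[(iii)] If $f\in C_0^\infty(I)$ for a window $I$, then
$\Pi^\perp f(D)\equiv f(D_-)$ and $\Pi f(D)\equiv f(D_+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The self-adjoint operators
\[
L_1:=\Pi^\perp D\Pi^\perp+\Pi(V+|D_0|)\Pi,\qquad
L_2:=\Pi D\Pi+\Pi^\perp(V-|D_0|)\Pi^\perp
\]
commute with $\Pi$. Modulo $h\Psi^{-1,-2}$ they equal $V+|D_0|$ and $V-|D_0|$.
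We apply the inequality $\|f(A)-f(B)\|_2\le\|f'\|_\infty\|A-B\|_2$ to $D$ and
$\Pi D\Pi+\Pi^\perp D\Pi^\perp\equiv D$ and get
\[
f(D)\equiv f(L_1)\Pi^\perp+f(L_2)\Pi .
\]
This proves (i). It also proves (ii), since $L_1\ge\min V+1-Ch$ and
$L_2\le-1+Ch$.

For (iii) we use the functional calculus \cite[Chapter~8]{DS}, in the classes
$\Psi^{m,l}$. If $A$ is one of $D,D_\pm,L_1,L_2$, then $f(A)$ has an asymptotic
expansion with terms and remainders in $h^l\Psi^{-\infty,-l}$,
$l=0,1,\dots$ Each term depends locally on the symbol of $A$ and vanishes
where the principal symbol has no eigenvalue in $\supp f$. Pick
$\theta\in C_0^\infty(\{V<E_0+1-3c\})$ with $\theta=1$ near
$\{V\le E_0-1+3c\}$. Then $(1-\theta)f(L_1)\equiv0\equiv\theta f(L_2)$, and so
\[
\Pi^\perp f(D)\equiv\theta f(D)\equiv\theta f(D_-)\equiv f(D_-).
\]
In the same way
$\Pi f(D)\equiv(1-\theta)f(D)\equiv(1-\theta)f(D_+)\equiv f(D_+)$.
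\end{proof}

\noindent
Cover $\cK$ by finitely many windows $I_i$. Choose real
$f_i\in C_0^\infty(I_i)$, and two more functions $f_>$, $f_<$ with supports as
in (ii), such that $f_<^2+f_>^2+\sum f_i^2=1$. By (i) and (ii) the last two do
not contribute, and uniformly in $t$
\begin{equation}\label{sum}
\|\Pi U_t\Pi^\perp\|_2^2=\sum_i\|\Pi U_t\Pi^\perp f_i(D)\|_2^2+\cO(h^{2k}).
\end{equation}
We fix a window, drop its index, and pick a real $g\in C_0^\infty(I)$ with
$gf=f$. By (i) and (iii), again uniformly in $t$,
\begin{equation}\label{window}
\Pi U_t\Pi^\perp f(D)\equiv\Pi g(D)U_t\Pi^\perp f(D)\equiv g(D_+)U_tf(D_-).
\end{equation}
In particular $g(D_+)f(D_-)\equiv0$. In a window of type (a), \eqref{quasi}
shows that $U_tf(D_-)\equiv f(D_-)e^{-itD_-/h}$ for $|t|\le e^{2S_0/h}$. For
these times such a window contributes only $\cO(h^{2k})$ to \eqref{sum}.


\section{A golden rule for exponentially long times}\label{sec-gold}

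\noindent
In this section the window is of type (b) or (c).

\subsection{Propagation in the exterior}

Let $\tilde g\in C_0^\infty((E_0-2c,E_0+2c))$ be real and equal to one near
$\bar I$. We denote the Schwartz space by $\sS$ and introduce the unitary maps
\[
(\cT_ya)(x):=h^{-3/4}a\big((x-y)/\sqrt h\big).
\]

\begin{lemma}\label{le-prop}
We have $\|\JB x^{-3}e^{-itD_+/h}\tilde g(D_+)\JB x^{-3}\|\le C\JB t^{-3}$.
If $y_1,y_2$ vary in a compact set and $a_1,a_2$ in a bounded subset of $\sS$,
then for all $m$
\begin{equation}\label{packet}
\big|\JB{\cT_{y_1}a_1,e^{-itD_+/h}\tilde g(D_+)\cT_{y_2}a_2}\big|
\le C_m\Big(1+\frac{|t|+|y_1-y_2|}{\sqrt h}\Big)^{-m}.
\end{equation}
\end{lemma}

\begin{proof}
At energies in $(E_0-2c,E_0+2c)$ only the lower eigenvalue of the symbol of
$D_+$ occurs, and it equals $\ell$. The construction of G\'erard and Martinez
\cite{GM} yields an escape function $a=-Cx\cdot\xi+b$, $b\in C_0^\infty$, with
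$\{\ell,a\}\ge1$ at these energies. We cut it off for large $\xi$. Since $\ell$
is even in $\xi$, we may replace $a$ by its odd part in $\xi$, so that
$a(x,0)=0$. Let $A=\Op(a)\in\Psi^{-\infty,1}$. Its symbol is scalar, so the
iterated commutators of $A/h$ with $F(D_+)$, $F\in C_0^\infty$, are bounded
uniformly in $h$. The principal symbol of $i[D_+,A/h]$, compressed to the lower
eigenspace, is $\{\ell,a\}$. G\aa rding's inequality thus gives, for small $h$,
the Mourre estimate $i[D_+,A/h]\ge\frac12$ on the spectral subspace of an open
interval containing $\supp\tilde g$.

For a self-adjoint pair $(H,A')$ with these two properties, the theorem of
Hunziker, Sigal, and Soffer \cite[Theorem~1.1]{HSS} states that
\[
\|1(A'<b+\tau/4)\,e^{-i\tau H}\tilde g(H)\,1(A'>b)\|\le C_m\tau^{-m}
\]
for all $m$, uniformly in $b\in\RR$ and $\tau>0$. The constants are independent
of $h$, as one sees by applying the theorem to direct sums over sequences of
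values of $h$. With $\tau=t/h$ and $b=-\tau/8$, and by taking adjoints for
$t<0$, we obtain
\[
|\JB{u,e^{-itD_+/h}\tilde g(D_+)v}|
\le C_m|t|^{-m}\big(h^m\|u\|\|v\|+\|A^mu\|\|v\|+\|u\|\|A^mv\|\big).
\]
The first claim follows because $A^3\JB x^{-3}$ is bounded. From $a(x,0)=0$ we
get $\|A^m\cT_{y_i}a_i\|=\cO(h^{m/2})$, which proves \eqref{packet} for
$|t|\ge|y_1-y_2|/2$. For the remaining $t$ we use that $e^{-itD_+/h}$
propagates with speed at most one and that the kernel of $\tilde g(D_+)$ is
$\cO(h^{-3}\JB{(x-x')/h}^{-\infty})$.
\end{proof}

\noindent
Consequently $D_+$ has, for $E\in\bar I$, the spectral density
\begin{equation}\label{dens}
e(E):=\frac1{2\pi h}\int_\RR e^{-it(D_+-E)/h}\tilde g(D_+)\,dt\ \ge0 .
\end{equation}
As maps from $\JB x^{-3}L^2$ to $\JB x^3L^2$, $e(E)$ and $e'(E)$ have norms
$\cO(h^{-1})$ and $\cO(h^{-2})$. From $(D_+-E)e(E)=0$ we get
$e(E)=G_EW_-e(E)W_-G_E$. By \eqref{G},
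\begin{equation}\label{M}
M(E):=W_+e(E)W_+\quad\text{satisfies}\quad
\|M(E)\|+\|M'(E)\|\le Ch^{-2}e^{-2s/h}.
\end{equation}

\subsection{Linear growth}

We define the rate of the window by a formula of Bardeen's type \cite{Ba},
\begin{equation}\label{def-Gf}
\Gamma[f]:=\frac{2\pi}h\sum_nf(E_n)^2\JB{u_n,M(E_n)u_n},
\end{equation}
and put $\mu(T):=\sup_{|t|\le T}\|\Pi U_t\Pi^\perp\|^2\le1$.

\begin{proposition}\label{prop-gold}
Uniformly for $0\le T\le e^{2S_0/h}$ we have
$\|g(D_+)U_{\pm T}f(D_-)\|_2=\sqrt{X}+\cO(h^k)$, where $X\ge0$ and
\[
X=T\,\Gamma[f]\big(1+\cO(\mu(T))\big)+\cO(h^k)\big(1+T\,\Gamma[g]\big).
\]
\end{proposition}

\begin{proof}
The two time directions are treated alike, and we take the upper sign. We
write $\lesssim$ for inequalities up to a factor $Ch^{-C}$. Let
$\omega:=e^{-S_0/2h}$. Since $s>\frac9{10}S_0$, the number
\[
\epsilon:=\omega^{-2}e^{-2s/h}(1+Te^{-2s/h})+\omega Te^{-2s/h}
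\]
is exponentially small. Set $\psi(t):=U_tf(D_-)$ and
$\hat\psi(E):=\int_0^Te^{itE/h}\psi(t)\,dt$. Duhamel's formula for
$D=D_++W_+$, the relation $g(D_+)f(D_-)\equiv0$, and the spectral theorem give
\begin{equation}\label{duh}
\|g(D_+)\psi(T)\|_2=\frac1h\Big(\int g(E)^2\|M(E)^{1/2}\hat\psi(E)\|_2^2\,dE
\Big)^{1/2}+\cO(h^k).
\end{equation}
By Plancherel's theorem and an integration by parts,
\begin{equation}\label{hat}
\int_\RR\|\hat\psi(E)\|_2^2\,dE\lesssim T,\qquad
\|(D_--E)\hat\psi(E)+W_-\hat\psi(E)\|_2\lesssim1 .
\end{equation}

Let $J$ run through the components of $\bigcup_n[E_n-\omega,E_n+\omega]$. Their
lengths are $\lesssim\omega$. Let $Q_J$ project onto the span of the $u_n$ with
$E_n\in J$. Put $Q(E):=Q_J$ if $E\in J$, and $Q(E):=0$ if $E$ lies in no
component. For $E\in\supp g$ the reduced resolvent
$G':=(D_--E)^{-1}(1-Q(E))$ has norm at most $1/\omega$, and
\[
G'=G_E-Q(E)G_E-G'W_+G_E .
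\]
By \eqref{G} and \eqref{quasi} this implies
$\|1_{\supp W_+}G'W_-\|\lesssim\omega^{-1}e^{-s/h}$. Together with \eqref{M}
and \eqref{hat} we find
\[
\int g(E)^2\|M(E)^{1/2}(1-Q(E))\hat\psi(E)\|_2^2\,dE\lesssim\epsilon .
\]
So we may replace $\hat\psi(E)$ by $Q(E)\hat\psi(E)$ in \eqref{duh}. On each $J$
meeting $\supp g$ we then replace $g^2M$ by its value at a point $E_J\in J$.
By \eqref{M} this changes the integral by $\lesssim\epsilon$. Finally we extend
the integration from $J$ to $\RR$. This costs $\lesssim\epsilon$ as well,
because \eqref{quasi} and \eqref{hat} give, for $E\notin J$,
\[
\|Q_J\hat\psi(E)\|_2\lesssim
\frac{1+e^{-s/h}\|\hat\psi(E)\|_2}{\omega+\operatorname{dist}(E,J)}\,.
\]
By Plancherel's theorem, \eqref{duh} now equals $\sqrt X+\cO(h^k)$ with
\[
X:=\frac{2\pi}h\int_0^T\tr\big(\Theta\,\psi(t)\psi(t)^*\big)\,dt,\qquad
\Theta:=\sum_Jg(E_J)^2Q_JM(E_J)Q_J\ge0 .
\]

It remains to see that the occupation of the well hardly changes. Let
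$Q:=\sum Q_J$. By Lemma~\ref{le-loc},
$\psi\psi^*\equiv f(D)U_t\Pi^\perp U_{-t}f(D)$. By \eqref{quasi} and the same
lemma, $f(D)Q\equiv f(D_-)\equiv\Pi^\perp f(D_-)$. Hence
\[
Q\psi\psi^*Q\equiv f(D_-)\big(1-B^*B\big)f(D_-),\qquad B:=\Pi U_{-t}\Pi^\perp .
\]
As $\Theta=Q\Theta Q\ge0$, it follows that
\[
\tr(\Theta\psi\psi^*)=\tr\big(\Theta f(D_-)^2\big)\big(1+\cO(\mu(T))\big)
+\cO(h^k)\tr\Theta .
\]
By \eqref{M}, the numbers $\frac{2\pi T}h\tr(\Theta f(D_-)^2)$ and
$\frac{2\pi T}h\tr\Theta$ differ from $T\Gamma[f]$ and $T\Gamma[g]$ by
$\lesssim\epsilon$.
\end{proof}

\noindent
The rate in Theorem~\ref{thm-1} will be
\begin{equation}\label{def-Gamma}
\Gamma(h):=\sum_{I_i\text{ of type (b) or (c)}}\Gamma[f_i].
\end{equation}
It depends neither on $k$ nor on $\chi$. In a window of type (b), \eqref{M}
shows that $\Gamma[f]$ and $\Gamma[g]$ are exponentially smaller than
$e^{-2S_0/h}$.


\section{Spectral densities inside the barrier}\label{sec-dens}

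\noindent
From now on the window is of type (c). Put
\[
\Phi:=d_-+d_+\ge S_0,\qquad\cZ:=\{z\in\bar I\times\Sigma:\Phi(z)=S_0\}.
\]
By Lemma~\ref{le-weight} the set $\cZ$ is compact. An instanton with energy in
$\bar I$ meets $\Sigma$ exactly once, since $d_+$ is monotone along it. By
Lemma~\ref{le-inst} this identifies $\cZ$ with the set of these instantons.
Lemma~\ref{le-smooth} applies to both signs on a small compact neighborhood
$\sN$ of $\cZ$ in $\bar I\times\Sigma$. By \eqref{choice} we may assume
$d_\pm<s$ on $\sN$, so that $V_\pm=V$ near the corresponding rays. We write
$\cG_\sC$ for the centered Gaussian probability density with covariance $\sC$
on a plane.

\subsection{A mean value formula}

The proof of the next lemma uses the Feynman--Kac formula and the
Cameron--Martin shift along a classical path, a classical device for heat
kernels; see \cite{ET}. We end the path exactly at its turning point. Then no
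exponential weight is left over, and the caustic causes no difficulty.

\begin{lemma}\label{le-mean}
Fix a sign, and let $d,y,j,\sC$ refer to it. If $\sN$ is small enough, there
are $\ve>0$ and matrix-valued functions $k_h(z;\cdot)\in\sS$, $z=(E,x)\in\sN$,
such that
\begin{equation}\label{mean}
e^{d(z)/h}u(x)=\int_{\RR^3}k_h(z;\eta)\,u\big(y(z)+\sqrt h\,\eta\big)\,d\eta
+\cO(e^{-\ve/h})
\end{equation}
whenever $(D_\pm-E)u=0$ and $\|\JB x^{-3}u\|\le1$. As $h\to0$, $k_h$ converges
in $\sS$, uniformly in $z$, to a limit $k_0$ that is continuous in $z$. If
$\gamma$ is the reversed ray from $x$ to $y=y(z)$, then
\begin{equation}\label{k0}
k_0(z;\eta)=\Big(\frac{|\nabla V(y)|}{\pi j(z)}\Big)^{1/2}
\cG_{\sC(z)}(\eta)\,R[\gamma]\qquad\text{for }\eta\in T_yY .
\end{equation}
\end{lemma}

\begin{proof}
In this proof $V$ stands for $V_\pm$ and $q$ for $1-(V_\pm-E)^2$. The function
$u$ is smooth and polynomially bounded with its derivatives. By
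\eqref{square},
\begin{equation}\label{second}
h\Delta u=(q/h-i\alpha\cdot\nabla V)u .
\end{equation}
Let $B$ be a Brownian motion in $\RR^3$ with generator $\Delta$.

\emph{Step 1.} We first prove the assertion for points $x$ on the rays whose
travel time $t=t(z)$ lies in $[\tau/2,2\tau]$, with a small fixed $\tau>0$. The
Feynman--Kac formula for \eqref{second} reads
\[
u(x)=\EE\big[e^{-\int_0^tq(X_r)dr/h}R[X]\,u(X_t)\big],\qquad X=x+\sqrt hB .
\]
Replacing $X$ by $\gamma+\sqrt hB$ produces the Cameron--Martin density
\[
\exp\Big(-\frac1{4h}\int_0^t|\dot\gamma|^2dr
-\frac1{2\sqrt h}\int_0^t\dot\gamma\cdot dB\Big).
\]
Since $\dot\gamma(t)=0$, we have
$\int\dot\gamma\cdot dB=-2\int\nabla q(\gamma)\cdot B\,dr$. Moreover
$\int(|\dot\gamma|^2/4+q(\gamma))\,dr=d(z)$. This yields the exact formula
\[
e^{d(z)/h}u(x)=\EE\big[e^{-\int_0^t\varrho_h\,dr}\,R[\gamma+\sqrt hB]\,
u(y+\sqrt hB_t)\big],
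\]
where $\varrho_h:=h^{-1}\big(q(\gamma+\sqrt hB)-q(\gamma)
-\sqrt h\,\nabla q(\gamma)\cdot B\big)$. We condition on $B_t=\eta$, that is,
we write $B_r=b_r+r\eta/t$ with a Brownian bridge $b$. Then \eqref{mean} holds
without error, with
\[
k_h(z;\eta)=(4\pi t)^{-3/2}e^{-|\eta|^2/4t}\,
\EE\big[e^{-\int_0^t\varrho_h\,dr}R[\gamma+\sqrt hB]\,\big|\,B_t=\eta\big].
\]
Uniformly in $h$ we have $\varrho_h=\cO(|B|^2)$ and
$\nabla_B\varrho_h=\cO(|B|)$, and the higher derivatives are bounded. For small
$\tau$, dominated convergence thus shows that $k_h$ converges in $\sS$.

The limit is $R[\gamma]$ times the heat kernel of
$\Delta-\frac12\eta\cdot q''(\gamma(r))\eta$ between $0$ and $\eta$. By the
Mehler--Van Vleck formula this kernel is
\[
(2\pi)^{-3/2}|\det\mathsf B|^{-1/2}e^{\delta p(0)\cdot\eta/2}.
\]
Here time is counted from the turning point, $(\delta x,\delta p)$ is the Jacobi
field with $\delta x(0)=\eta$ and $\delta x(t)=0$, and $\mathsf B$ is the map
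$\delta p(0)\mapsto\delta x(t)$ for $\delta x(0)=0$. We have
$\mathsf B\nabla q(y)=\dot X(t,y)$, and \eqref{jacobi} gives
$y'\mathsf B\kappa=\sC\kappa$ for $\kappa\in T_yY$. Hence
$|\det\mathsf B|=j\det\sC/|\nabla q(y)|$, and $|\nabla q(y)|=2|\nabla V(y)|$.
For $\eta\in T_yY$ the Jacobi field is tangent to the energy shell, and
\eqref{jacobi} gives $\delta p(0)\cdot\eta=-\eta\cdot\sC^{-1}\eta$. This proves
\eqref{k0}.

\emph{Step 2.} Let $z\in\sN$. Near the ray $|\nabla d|^2=q$, so
$\tilde u:=e^{d/h}u$ solves
\[
h\Delta\tilde u-2\nabla d\cdot\nabla\tilde u
=(\Delta d-i\alpha\cdot\nabla V)\tilde u .
\]
Let $dX=-2\nabla d(X)\,dr+\sqrt h\,dB$ and $X_0=x$. We stop $X$ at the time
$t_1:=t(z)-\tau$, or earlier if $|X_r-\gamma(r)|$ reaches a small fixed number.
With this stopping time $t_2$, It\^o's formula gives
\[
\tilde u(x)=\EE\big[e^{-\int_0^{t_2}\Delta d(X_r)dr}R[X]\,\tilde u(X_{t_2})\big].
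\]
By Gronwall's lemma, $|X-\gamma|\le C\sqrt h\sup|B|$ up to the time $t_2$. So
$t_2<t_1$ has probability $\cO(e^{-2\ve/h})$ for some $\ve>0$. By
Lemma~\ref{le-agmon}, $|\tilde u(X_{t_2})|\le e^{\ve/h}$ for small $h$. This
event therefore accounts for the error in \eqref{mean}. On its complement we
insert the result of Step~1 at the point $X_{t_1}$ and obtain \eqref{mean} with
\[
k_h(z;\eta):=\EE\big[1_{t_2=t_1}\,e^{-\int_0^{t_1}\Delta d(X_r)dr}R[X]\,
k_h(E,X_{t_1};\eta-\zeta_h)\big],
\]
where $\zeta_h:=(y(E,X_{t_2})-y(z))/\sqrt h$. Since $y'\nabla d=0$, It\^o's
formula shows that $\zeta_h=\int_0^{t_2}y'(X)\,dB+\cO(\sqrt h)$. Hence $\zeta_h$
converges in every $L^p$, $p<\infty$, uniformly in $z$, to
$\int_0^{t_1}y'(\gamma)\,dB$. This is a centered Gaussian vector in $T_yY$ with
covariance $\sC(z)-\sC(z_1)$, where $z_1:=(E,\gamma(t_1))$. The other two
factors are bounded, and by \eqref{liou} they converge to $(j(z_1)/j(z))^{1/2}$
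and $R[\gamma|_{[0,t_1]}]$. Thus $k_h$ converges in $\sS$. Formula \eqref{k0} at
$z_1$ implies \eqref{k0} at $z$, because covariances add under convolution.
\end{proof}

\subsection{The spectral measure at a turning point}

\begin{lemma}\label{le-weyl}
Let $E\in I$, $y\in Y_\pm(E)$, and $L_h:=h^{-1/2}\cT_y^*(D_\pm-E)\cT_y$. For every
continuous $F$ vanishing at infinity, $F(L_h)$ converges strongly to the
operator of multiplication by $F(\nabla V(y)\cdot\eta)\,(1\mp\beta)/2$.
\end{lemma}

\begin{proof}
On $\sS$ we have
$L_h=h^{-1/2}(\beta\pm1)-i\alpha\cdot\nabla+\nabla V(y)\cdot\eta+\cO(\sqrt h)$.
Let $a\in\sS$ and $\zeta\in\CC\setminus\RR$. If $\beta a=\mp a$, then
\[
(L_h-\zeta)\big(a\pm\tfrac i2\sqrt h\,\alpha\cdot\nabla a\big)
\to(\nabla V(y)\cdot\eta-\zeta)a .
\]
If $\beta a=\pm a$, then $(L_h-\zeta)(\pm\frac12\sqrt h\,a)\to a$. This proves
the claim for $F(\lambda)=(\lambda-\zeta)^{-1}$. The general case follows from
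the Stone--Weierstrass theorem.
\end{proof}

\subsection{The two densities on $\Sigma$}

The density \eqref{dens} factors as $e(E)=ZZ^*$, where
$Z=\JB x^3(\JB x^{-3}e(E)\JB x^{-3})^{1/2}$ maps $L^2$ to solutions of
$(D_+-E)u=0$ in $\JB x^3L^2$, with norm $\cO(h^{-1/2})$. So $e(E)$ has a smooth
kernel $e(E;x,x')$, and Lemmas~\ref{le-agmon} and~\ref{le-mean} apply in each of
its variables. On $\sN$ we set
\[
\tilde u_n(x):=e^{d_-(E_n,x)/h}u_n(x),\qquad
\tilde e(E;x,x'):=e^{(d_+(E,x)+d_+(E,x'))/h}e(E;x,x'),
\]
and we extend these functions by zero.

Let $z_0=(E,x_0)\in\cZ$ with $E\in I$. We write $\nu$ for the outer unit normal
of $\Sigma$, and $p:=\nabla d_-(z_0)=-\nabla d_+(z_0)$. We identify
$T_{y_\pm}Y_\pm$ with $T_{x_0}\Sigma$ by $l_\pm:=y_\pm'|_{T_{x_0}\Sigma}$ and put
$\sC_\pm:=l_\pm^{-1}\sC(z_0)\,l_\pm^{-\top}$, with $\sC(z_0)$ taken for the
respective sign. Let $x(v)$, $v\in T_{x_0}\Sigma$, be the point of $\Sigma$ with
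normal coordinates $\sqrt h\,v$, and let $\lambda_n:=(E_n-E)/\sqrt h$. Finally,
\[
K_\pm(v):=\frac{\cG_{2\sC_\pm}(v)}{2\pi|p\cdot\nu|}\,\Lambda_\pm,\qquad
\Lambda_\pm:=\tfrac12\big(1-(V(x_0)-E)\beta\pm i\beta\,\alpha\cdot p\big).
\]

\begin{proposition}\label{prop-dens}
(i) Uniformly in $E'\in\bar I$ and $x,x'\in\Sigma$,
\[
\sum_{|E_n-E'|\le\sqrt h}|\tilde u_n(x)|^2\le Ch^{-3/2},\qquad
|\tilde e(E';x,x')|\le C_mh^{-2}\Big\langle\frac{x-x'}{\sqrt h}\Big\rangle^{-m}.
\]
(ii) For all $v,v'$, locally uniformly in $\lambda$, and for continuous $F$ of
compact support,
\begin{align*}
h^2\,\tilde e\big(E+\sqrt h\lambda;x(v),x(v')\big)&\to K_+(v-v'),\\
h^{3/2}\sum_nF(\lambda_n)\,\tilde u_n(x(v))\,\tilde u_n(x(v'))^*
&\to K_-(v-v')\int F\,d\lambda .
\end{align*}
\end{proposition}

\begin{proof}
(i) The integral in \eqref{mean} equals $h^{-3/4}\int k_h\,\cT_{y(z)}^*u\,d\eta$.
The bound on $\tilde e$ therefore follows from \eqref{packet} and \eqref{dens},
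since $y_+(E',\cdot)$ maps $\Sigma$ diffeomorphically onto $Y_+(E')$. Next, let
$O:=(|\eta|^2-\Delta)^2$, whose inverse is a Hilbert--Schmidt operator. For any
orthonormal family $(w_n)$ and any $a_n\in\sS$,
\begin{equation}\label{bessel}
\sum_n|\JB{a_n,w_n}|^2\le\sup_n\|Oa_n\|^2\sum_n\|O^{-1}w_n\|^2
\le C\sup_n\|Oa_n\|^2 .
\end{equation}
The points $y(E_n,x)$ with $|E_n-E'|\le\sqrt h$ lie within $\cO(\sqrt h)$ of a
single point $y$. The first bound thus follows from \eqref{bessel} with
$w_n=\cT_y^*u_n$.

(ii) Let $y=y(z_0)$, for either sign. At the point $(E+\sqrt h\lambda,x(v))$
the integral in \eqref{mean} equals $h^{-3/4}\int a_h\,\cT_y^*u\,d\eta$, where
\[
a_h(\eta)\to a_{\lambda,v}(\eta):=k_0(z_0;\eta-\lambda\,\partial_Ey-y'v)
\]
in $\sS$, locally uniformly in $\lambda$. Lemma~\ref{le-weyl} identifies the
limit of the spectral measure of $L_h$ on fixed vectors. For $D_+$ the
densities of these measures are locally bounded in $C^1$, by \eqref{packet} and
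\eqref{dens}, so they converge locally uniformly. For $D_-$, \eqref{bessel}
allows us to replace $a_h$ by $a_{\lambda,v}$, and to freeze $\lambda$ in
$a_{\lambda,v}$ on the supports of a fine partition of unity. In both cases
the limiting density at $\lambda$ is
\[
\int_{\nabla V(y)\cdot\eta=\lambda}a_{\lambda,v}(\eta)\,\frac{1\mp\beta}2\,
a_{\lambda,v'}(\eta)^*\,\frac{d\eta}{|\nabla V(y)|}\,,
\]
where $d\eta$ is the area element. Since $\nabla V(y)\cdot\partial_Ey=1$, only
the values of $k_0$ on $T_yY$ enter. By \eqref{k0} the integral equals
\[
(\pi j)^{-1}\,\cG_{2\sC}\big(l_\pm(v-v')\big)\,
R[\gamma]\,\tfrac12(1\mp\beta)\,R[\gamma]^* .
\]
The matrix here is $\Lambda_\pm$, by \eqref{cons}. The rays cross $\Sigma$ with
normal velocity $2|p\cdot\nu|$, so $j\,|\det l_\pm|=2|p\cdot\nu|$. We arrive at
$K_\pm(v-v')$.
\end{proof}


\section{Calculation of the rate}\label{sec-rate}

\noindent
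We begin with the Gaussian integral that will appear. At $z_0\in\cZ$ let
$\sH\ge0$ be the Hessian of $\Phi(E,\cdot)|_\Sigma$.

\begin{lemma}\label{le-poinc}
The instanton $\gamma$ through $z_0$ is non-degenerate if and only if the
Hessian of $\Phi$ on $\RR\times\Sigma$ at $z_0$ is positive definite. In this
case $S_\gamma(E')$ is the local minimum of $\Phi(E',\cdot)|_\Sigma$, and
\begin{equation}\label{gauss}
\iint e^{-(v\cdot\sH v+v'\cdot\sH v')/2}\,
(\cG_{2\sC_-}\cG_{2\sC_+})(v-v')\,dv\,dv'=|\det(1-\cP_\gamma)|^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the Jacobi fields tangent to the energy shell, modulo the direction of
the flow. At $x_0$ we may take $\delta x\in T_{x_0}\Sigma$. As conjugate
coordinate we use the tangential part of $\delta p-d_-''\delta x$ on the inner
side of $\Sigma$, and that of $\delta p+d_+''\delta x$ on the outer side. They
differ by $\sH\,\delta x$. By \eqref{jacobi}, the linearized flow from the inner
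to the outer turning point is therefore
\[
\mathsf T=\begin{pmatrix}1&\sC_+\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\\sH&1\end{pmatrix}
\begin{pmatrix}1&\sC_-\\0&1\end{pmatrix}.
\]
Its off-diagonal blocks are $\sH$ and $\sC_+\mathsf A\,\sC_-$, where
$\mathsf A:=\sH+\sC_-^{-1}+\sC_+^{-1}>0$. At the turning points time reversal
acts as $\mathsf R=\operatorname{diag}(1,-1)$. Hence
$\cP_\gamma=\mathsf R\mathsf T^{-1}\mathsf R\mathsf T$ and
\[
|\det(1-\cP_\gamma)|=|\det(\mathsf T\mathsf R-\mathsf R\mathsf T)|
=16\det\sH\,\det\mathsf A\,\det\sC_-\det\sC_+ .
\]
This is non-zero exactly if $\sH>0$. Then $\Phi(E',\cdot)|_\Sigma$ has a unique
critical point near $x_0$. By the eikonal equation $\nabla d_-=-\nabla d_+$
there, so the two rays form a periodic orbit near $\gamma$ with action $2\Phi$.
This identifies $S_\gamma$ and proves the equivalence. In the variables
$(v+v')/2$ and $v-v'$ the integral \eqref{gauss} factors, and it equals
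\[
\frac\pi{\sqrt{\det\sH}}\cdot\frac{4\pi}{\sqrt{\det\mathsf A}}\cdot
\frac1{(4\pi)^2\sqrt{\det\sC_-\det\sC_+}}\,.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-rate}
Let $I$ be a window of type (c), and let $f\in C_0^\infty(I)$ be real.
\begin{enumerate}
\item[(i)] $\Gamma[f]\le Ch^{-2}e^{-2S_0/h}$.
\item[(ii)] If $f(E_\gamma)\ne0$ for some instanton, then
$\Gamma[f]\ge C^{-1}h^{-1/2}e^{-2S_0/h}$.
\item[(iii)] If all instantons are non-degenerate, then $\cZ$ is finite and
\[
h^{1/2}e^{2S_0/h}\,\Gamma[f]\to\sum_\gamma
\frac{f(E_\gamma)^2}{\sqrt{\pi S_\gamma''(E_\gamma)|\det(1-\cP_\gamma)|}}\,.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The bounded domain $\{V<E_0+1-\sigma\}$ contains $\supp W_+$, and on it
$(D_+-E_n)u_n=-W_+u_n$. For every solution of $(D_+-E_n)u=0$, Green's formula
thus gives $\JB{u,W_+u_n}=ih\int_\Sigma u^*\alpha\cdot\nu\,u_n$. So
$\Gamma[f]=\mathcal Q(1,1)$, where, for real functions $F,F'$ on
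$I\times\Sigma$,
\begin{multline*}
\mathcal Q(F,F'):=2\pi h\sum_nf(E_n)^2\iint_{\Sigma\times\Sigma}
F(E_n,x)F'(E_n,x')\\
\times u_n(x)^*\,\alpha\cdot\nu(x)\,e(E_n;x,x')\,\alpha\cdot\nu(x')\,u_n(x')
\,dx\,dx' .
\end{multline*}
This is a non-negative hermitian form. By \eqref{choice} we have
$\min(s,d_-)+\min(s,d_+)\ge S_0$ on $\bar I\times\Sigma$, with equality only on
$\cZ$. By Lemma~\ref{le-agmon} and compactness we may restrict both $(E_n,x)$
and $(E_n,x')$ to $\sN$, with an error exponentially smaller than
$e^{-2S_0/h}$. There we replace $u_n$ and $e$ by $\tilde u_n$ and $\tilde e$,
which produces the weight
\[
e^{-(\Phi(E_n,x)+\Phi(E_n,x'))/h}\le e^{-2S_0/h}.
\]

Divide $I\times\Sigma\times\Sigma$ into cells of side $\sqrt h$. Without the
weight, Proposition~\ref{prop-dens}(i) bounds the contribution of a cell by
\begin{equation}\label{cell}
C_m\,h\cdot h^{-3/2}\cdot h^{-2}\cdot h^2\,\JB{(x-x')/\sqrt h}^{-m}
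=C_mh^{-1/2}\JB{(x-x')/\sqrt h}^{-m}.
\end{equation}
Summing over $x'$, and then over the $\cO(h^{-3/2})$ cells of $I\times\Sigma$,
we obtain (i).

Now fix $z_0\in\cZ$ with energy $E\in I$. In the variables $(\lambda,v)$ of
Proposition~\ref{prop-dens}, $(\Phi-S_0)/h$ converges locally uniformly to a
quadratic form $\phi\ge0$. The anticommutation relations and
$|p|^2=q_E(x_0)$ give
\[
\tr(\alpha\cdot\nu\,\Lambda_+\,\alpha\cdot\nu\,\Lambda_-)=2(p\cdot\nu)^2 .
\]
Let $F$ and $F'$ be continuous functions of $(\lambda,v)$ with compact support.
Proposition~\ref{prop-dens} shows that
\begin{multline}\label{limit}
h^{1/2}e^{2S_0/h}\mathcal Q(F,F')\to\frac{f(E)^2}\pi\iiint
(Fe^{-\phi})(\lambda,v)\,(F'e^{-\phi})(\lambda,v')\\
\times(\cG_{2\sC_-}\cG_{2\sC_+})(v-v')\,d\lambda\,dv\,dv' .
\end{multline}
By \eqref{cell} this remains true for $F'=1$. If $f(E)\ne0$ and
$0\le F\not\equiv0$, the limits for $F'=F$ and $F'=1$ are positive. So (ii)
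follows from $\mathcal Q(1,1)\ge|\mathcal Q(F,1)|^2/\mathcal Q(F,F)$.

In (iii), Lemma~\ref{le-poinc} shows that the compact set $\cZ$ is discrete and
that $\Phi-S_0\ge C^{-1}\operatorname{dist}(\cdot,\cZ)^2$ on $\sN$. Hence the
weighted bounds \eqref{cell} are summable, uniformly in $h$ after
multiplication by $h^{1/2}e^{2S_0/h}$. Pairs $(E_n,x)$, $(E_n,x')$ near
different points of $\cZ$ do not contribute in the limit. By dominated
convergence, each $z_0$ contributes the right side of \eqref{limit} with
$F=F'=1$. Completing the square, we have
\[
2\phi(\lambda,v)=S_\gamma''(E_\gamma)\lambda^2+(v-\lambda v_0)\cdot\sH(v-\lambda v_0)
\]
for some vector $v_0$. The integral over $v$ and $v'$ is \eqref{gauss}, and the
integral over $\lambda$ is $\sqrt{\pi/S_\gamma''(E_\gamma)}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-1} and~\ref{thm-2}]
By Lemma~\ref{le-weight}, $S>S_0$ in the windows of types (a) and (b). So, for
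every instanton, the sum of $f_i(E_\gamma)^2$ over the windows of type (c) is
one. Now \eqref{bounds} and \eqref{main} follow from \eqref{def-Gamma} and
Proposition~\ref{prop-rate}.

Let $|t|\le1/\Gamma(h)$. By \eqref{bounds}, $|t|\le e^{2S_0/h}$ for small $h$,
and $|t|\,\Gamma[g]=\cO(h^{-2})$ in every window of type (b) or (c). Formulas
\eqref{sum} and \eqref{window} and Proposition~\ref{prop-gold} give
\[
\|\Pi U_t\Pi^\perp\|_2^2=\Gamma(h)|t|\,\big(1+\cO(\mu(|t|))\big)+\cO(h^{k-2}).
\]
Since $\mu\le1$, this first shows that
$\mu(T)\le C\,\Gamma(h)T+\cO(h^{k-2})$. We insert this bound on the right and
use \eqref{NPi}. The result is \eqref{lin} with the remainder $\cO(h^{k-2})$,
and $k$ is arbitrary.
\end{proof}


\appendix
\section{The spin factor of an instanton}\label{app}

\noindent
In the worldline method the spin enters through the trace of a path-ordered
exponential of the field strength \cite{DuS,Schu}. For a static electric field
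and an orbit traversed $n$ times this trace is $\tr R(2nt_*)$, with $R$ as in
\eqref{spin}. For fields of fixed direction depending on one variable it
equals $4(-1)^n$ \cite{DuS}. The same value occurs without any such
restriction.

\begin{proposition}
Let $\gamma$ be a $2t_*$-periodic solution of \eqref{newton} with
$\gamma(0)\in Y_-(E)$ and $\gamma(t_*)\in Y_+(E)$. Then $R(2t_*)=-1$.
\end{proposition}

\begin{proof}
Let $R_*:=R(t_*)$. We have $\Xi(0)=-\beta$ and $\Xi(t_*)=\beta$, so $R_*$
anticommutes with $\beta$ by \eqref{cons}. As in \cite[Section~4]{MW}, reversing
the path amounts to inversion and conjugation with $\beta$. Indeed,
$\gamma(t_*+t)=\gamma(t_*-t)$, so $R_*^{-1}R(t_*+t)$ and
$\beta R_*^{-1}R(t_*-t)\beta$ solve the same initial value problem. At $t=t_*$
this gives $R(2t_*)=R_*\beta R_*^{-1}\beta=-1$.
\end{proof}


\end{document}
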